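\documentclass[12pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sections of Quiver Representations via Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

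\begin{abstract}
Seigal, Harrington and Nanda showed that the sections of a quiver representation are parametrised by the root space of a representation of a directed tree. We give a short proof, in which one arbitrary spanning forest replaces their ear decompositions, acyclic reduction and flow spaces. Every parametrisation produced by their procedure is recovered. We also give an elementary proof that principal components along a representation come from eigenvectors of a matrix pencil.
\end{abstract}

\maketitle

\section*{Introduction}

A {\bf representation} $\bA_\bullet$ of a finite directed graph, or {\bf quiver}, $Q$ places a vector space at each vertex and a linear map on each edge. Its {\bf sections} are the families of vectors, one per vertex, which these maps carry to one another. They form a subspace $\Gamma(Q;\bA_\bullet)$ of the product $\tot(\bA_\bullet)$ of the vertex spaces. The following small quiver will serve as an illustration.
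\[
\begin{tikzcd}[column sep=large]
1 \arrow[r,"a"] & 2 \arrow[r,bend left,"f"] & 3 \arrow[l,bend left,"g"] & 4 \arrow[l,"h"']
\end{tikzcd}
\]
Its sections are constrained in two ways: a vector must return unchanged from a trip around the cycle, and the vectors arriving from the two ends must agree.

Seigal, Harrington and Nanda \cite{SHN} remove these two kinds of constraint in separate stages, and arrive at a representation of a rooted tree from which all sections can be read off. They use the resulting parametrisation to find the directions of greatest variance of a dataset among the sections. Their reduction occupies \cite[\S\S2--4]{SHN}, and rests on the ear decomposition theorem and eight further intermediate statements. Much of this work is needed because the vertex spaces shrink along the way, so that each new constraint has to be passed on to other vertices.

\subsection*{This Paper}
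No such bookkeeping is needed if the tree is chosen first. Take any spanning directed forest $T$ of $Q$, put unknown vectors at its roots, and push them along $T$. Each remaining edge then gives one vector equation in the unknowns, whether or not it closes a directed cycle. Join a new vertex $\rho$ to the roots of $T$, place the solution space of these equations at $\rho$, and leave all other spaces alone. This defines a representation $\bA^+_\bullet$ of a rooted tree $T^+$.

\begin{theorem*}[A]
Let $F:\bA^+_\rho\to\tot(\bA_\bullet)$ be the map whose component at a vertex $v$ is the composite along the path from $\rho$ to $v$ in $T^+$. For every spanning forest $T$, this map is injective with image $\Gamma(Q;\bA_\bullet)$. Moreover, every tree, root space and map $F$ output by the procedure of \cite{SHN} arises in this way.
\end{theorem*}

The first assertion has a four-sentence proof, and is all that one needs in order to compute sections. The second shows that we obtain Theorem (A) of \cite{SHN} for the very objects constructed there. We also recover its detailed form, \cite[Theorem 5.1]{SHN}.

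Over the real numbers, regard $F$ as an $n\times d$ matrix of rank $d$, and let $S$ be the covariance matrix of a generic mean-centred set $D$ of $m$ points in $\R^n\simeq\tot(\bA_\bullet)$. The {\bf principal components} $\PC_r(D;\bA_\bullet)$ are the successive orthogonal directions of greatest variance in $\Gamma(Q;\bA_\bullet)$.

\begin{theorem*}[B]
If $m\geq d$, then the pencil $F\T SF-\lambda F\T F$ has real eigenvalues $\lambda_1>\cdots>\lambda_d$, and $F$ maps the eigenspace of $\lambda_r$ onto $\PC_r(D;\bA_\bullet)$ for each $r$.
\end{theorem*}

This is proved in \cite[Theorem 7.3]{SHN} for $m\geq n$, by changing the optimisation problem and applying the generalised singular value decomposition. The proof below uses no matrix factorisation theorem, and also covers repeated eigenvalues. Neither of our two proofs invokes a result of \cite{SHN}.

\subsection*{Related Work}
The closest antecedent is \cite[Lemma 2.5]{SHN}, which imposes one equation per non-tree edge when $Q$ is strongly connected and the tree comes from an ear decomposition. We borrow those equations. Our observation is that, once several roots are allowed, both hypotheses can be dropped and the later stages become unnecessary. The dissertation \cite{Diss}, which also treats colimits, retains the passage through strongly connected quivers and acyclic reduction.

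The standard equaliser formula for limits \cite[\S V.2]{Mac} and the Laplacian of Sumray, Harrington and Nanda \cite{SuHN} express $\Gamma(Q;\bA_\bullet)$ as a kernel inside the whole total space; the former is our case $T=\varnothing$. Local moves that preserve sections are also studied in \cite{SuHN}. For diagrams indexed by posets, Dey and Lesnick \cite[\S2.2]{DL} describe sections by their values at the minimal elements. That is the same principle as ours, in a setting with no directed cycles and where parallel paths carry equal maps. Reduction to initial subcategories is developed in \cite{DL,BDL}. In matrix terms, our argument is block Gaussian elimination with identity pivots. It can thus be seen as an elementary instance of the discrete Morse reduction of Curry, Ghrist and Nanda \cite{CGN}, with each forest edge matched to its target, though none of that theory is needed.

The ingredients for Theorem (B) are classical, and we claim no novelty for them. They are successive maximisation of variance \cite{Hot}, the Rayleigh--Ritz restriction of a quadratic form to a subspace \cite[Chapter 11]{Par}, and the usual proof of Fan's maximum principle \cite{Fan}. Linearly constrained problems of this kind were studied by Rao \cite{Rao} and Golub \cite{Gol}.

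\subsection*{Organisation}
Notation is fixed in \S\ref{sec:prelim}. The two assertions of Theorem (A) are proved in \S\ref{sec:forest} and \S\ref{sec:twostage} respectively, and Theorem (B) is proved in \S\ref{sec:pca}.

\section{Sections and Spanning Forests}\label{sec:prelim}

Fix a quiver $Q$ with finite nonempty vertex set $V$, finite edge set $E$, and source and target maps $s,t:E\to V$. Loops and parallel edges are allowed. Fix also a representation $\bA_\bullet$, that is, finite-dimensional vector spaces $\bA_v$ over some field and linear maps $\bA_e:\bA_{s(e)}\to\bA_{t(e)}$. For a directed path $p$ from $s(p)$ to $t(p)$, let $\bA_p$ be the composite of the maps along $p$. Each vertex has an empty path, which carries the identity.

An element $\gamma$ of $\tot(\bA_\bullet):=\prod_{v\in V}\bA_v$ is {\bf compatible} across $e$ if $\gamma_{t(e)}=\bA_e\gamma_{s(e)}$. The space $\Gamma(Q;\bA_\bullet)$ consists of those $\gamma$ which are compatible across every edge. Composing these equations shows that
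\begin{equation}\label{eq:path}
\gamma_{t(p)}=\bA_p\gamma_{s(p)}\quad\text{whenever $\gamma$ is compatible across all edges of $p$.}
\end{equation}

\begin{definition}
A {\bf spanning forest} of $Q$ is a set $T\subset E$ that contains no directed cycle (in particular, no loop) and at most one edge ending at each vertex. Its {\bf roots} are the vertices at which no edge of $T$ ends. A spanning forest with one root is a {\bf spanning arborescence}.
\end{definition}

Let $B$ be the set of roots of $T$. Walking backwards along $T$ from a vertex $v$, one never has a choice and never repeats a vertex. So there is exactly one path $p[v]$ in $T$ which starts in $B$ and ends at $v$. We write $b(v)$ for its source.

\section{The Forest Replacement}\label{sec:forest}

Let $T$ be any spanning forest of $Q$, with set of roots $B$. Put $W:=\prod_{b\in B}\bA_b$, and let $P:W\to\tot(\bA_\bullet)$ be the linear map with components
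\[
P_vx:=\bA_{p[v]}\,x_{b(v)}.
\]
The edges outside $T$ cut out the subspace
\begin{equation}\label{eq:K}
K(T):=\set{x\in W \mid P_{t(e)}x=\bA_eP_{s(e)}x\text{ for all }e\in E\setminus T}.
\end{equation}

\begin{definition}
Let $T^+$ be the rooted tree obtained from $T$ by adding a vertex $\rho$ and an edge $\rho\to b$ for each $b\in B$. The {\bf forest replacement} $\bA^+_\bullet$ is the representation of $T^+$ that agrees with $\bA_\bullet$ on $V$ and $T$, has $\bA^+_\rho:=K(T)$, and assigns $x\mapsto x_b$ to the edge $\rho\to b$.
\end{definition}

The path from $\rho$ to $v$ in $T^+$ is the edge $\rho\to b(v)$ followed by $p[v]$, so the map $F$ of the Introduction is the restriction of $P$ to $K(T)$. The first assertion of Theorem (A) therefore reads as follows.

\begin{theorem}\label{thm:forest}
The map $P$ restricts to an isomorphism $K(T)\to\Gamma(Q;\bA_\bullet)$.
\end{theorem}
\begin{proof}
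If $e\in T$, then $p[t(e)]$ is $p[s(e)]$ followed by $e$, so every $Px$ is compatible across $e$. Hence, by \eqref{eq:K}, the vector $Px$ is a section if and only if $x\in K(T)$. Every section $\gamma$ is of this form, since \eqref{eq:path} gives $\gamma=P(\gamma|_B)$. Finally, $P$ is injective because $(Px)|_B=x$.
\end{proof}

\begin{example}
In the quiver from the Introduction take $T=\set{a,f}$, so that $B=\set{1,4}$. The sections are the vectors $(x_1,\,\bA_ax_1,\,\bA_f\bA_ax_1,\,x_4)$ with
\[
\begin{bmatrix}
\bA_a-\bA_g\bA_f\bA_a & 0\\
\bA_f\bA_a & -\bA_h
\end{bmatrix}
\begin{bmatrix}x_1\\x_4\end{bmatrix}=0.
\]
The two block rows come from the edges $g$ and $h$, and express the two constraints noted there.
\end{example}

\subsection{The algorithm and its cost}
Theorem \ref{thm:forest} computes a basis of sections in three steps:
\begin{enumerate}
\item grow a spanning forest $T$ by graph search, recording $\bA_{p[v]}$ on reaching $v$;
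\item find a basis for the solutions of the linear system \eqref{eq:K};
\item apply $P$ to this basis.
\end{enumerate}
Suppose that $T$ has $k$ roots and that $N\geq1$ bounds every $\dim\bA_v$. Setting up \eqref{eq:K} takes one matrix product per edge. The system has at most $|E|N$ equations in at most $kN$ unknowns, so Gaussian elimination and the last step bring the total to $O\big(k^2(|V|+|E|)N^3\big)$ operations.

Any forest gives the right answer, but it pays to keep $k$ small. Each strongly connected component that receives no edge from outside must contain a root, and one root in each such component suffices to reach every vertex. These components can be found in linear time \cite{Tar}. When their number and $N$ are bounded, the cost is linear in the size of $Q$. A running time of $O\big(|V|(|V|+|E|)N^3\big)$ is given in \cite[\S5.3]{SHN}, separately from the main theorems. Our estimate is within that bound when $k^2\leq|V|$; we do not claim to match it for larger $k$.

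\section{The Two-Stage Construction}\label{sec:twostage}

We now show that the procedure of \cite{SHN} computes $K(T)$ for a particular forest $T$. Its two stages are recalled first.

\smallskip
\noindent{\bf First stage.} In each strongly connected component $R$ of $Q$, choose a spanning arborescence $T_R$ with root $\rho(R)$. (In \cite{SHN} it is obtained by deleting the last edge of each ear in an ear decomposition; we allow any choice.) Let $K_R\subset\bA_{\rho(R)}$ be the space \eqref{eq:K} for the quiver $R$ and the forest $T_R$. Form $Q^*$ from $Q$ by deleting, for each $R$, the edges of $R$ outside $T_R$. This quiver is acyclic, since every directed cycle of $Q$ lies in one component. Set
\[
\bA^*_v:=\set{z\in\bA_v\mid \bA_pz\in K_R\text{ for all $R$ and all paths $p$ in $Q^*$ from $v$ to $\rho(R)$}},
\]
empty paths included. Prefixing an edge $e$ of $Q^*$ to such paths shows that $\bA_e$ maps $\bA^*_{s(e)}$ into $\bA^*_{t(e)}$. Thus $\bA^*_\bullet$ is a representation of $Q^*$.

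\smallskip
\noindent{\bf Second stage.} Let $B$ be the set of vertices at which no edge of $Q^*$ ends, and put $W^*:=\prod_{b\in B}\bA^*_b$. Define subspaces $\Phi_v\subset W^*$ and maps $\varphi_v:\Phi_v\to\bA^*_v$ by recursion over the acyclic quiver $Q^*$. For $v\in B$, take $\Phi_v=W^*$ and $\varphi_vx=x_v$. For $v\notin B$, let $e$ range over the edges of $Q^*$ ending at $v$. Then $\Phi_v$ consists of those $x\in\bigcap_e\Phi_{s(e)}$ for which the vectors $\bA_e\varphi_{s(e)}x$ all coincide, and $\varphi_vx$ is their common value. Put $\Phi:=\bigcap_{v\in V}\Phi_v$.

Now add to $Q^*$ a vertex $\rho$ and edges $\rho\to b$ for $b\in B$, and choose a spanning arborescence rooted at $\rho$. It must contain all the new edges, so it equals $T^+$ for a spanning forest $T$ of $Q^*$, and hence of $Q$, whose set of roots is $B$. The output is the representation $\bA'_\bullet$ of $T^+$ that agrees with $\bA^*_\bullet$ on $V$ and $T$, has $\bA'_\rho=\Phi$, and assigns $x\mapsto x_b$ to $\rho\to b$. (It is denoted $\bA^+_\bullet$ in \cite{SHN}.) Its composites along paths from $\rho$ assemble into the restriction of $P$ to $\Phi$.

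\smallskip
The next result completes the proof of Theorem (A), and contains \cite[Theorem 5.1]{SHN}.

\begin{theorem}\label{thm:twostage}
For all choices made above, $\Phi=K(T)$. Thus $\bA'_\bullet$ and $\bA^+_\bullet$ give the same map $F$. Moreover,
\[
\Gamma(Q;\bA_\bullet)=\Gamma(Q^*;\bA^*_\bullet)\simeq\bA'_\rho\simeq\Gamma(T^+;\bA'_\bullet).
\]
\end{theorem}
\begin{proof}
Let $\gamma\in\tot(\bA_\bullet)$ be compatible across the edges of $Q^*$. By \eqref{eq:path}, we have $\gamma_{\rho(R)}\in K_R$ exactly when $\gamma$ is compatible across the deleted edges of $R$. By \eqref{eq:path} again, $\gamma_v\in\bA^*_v$ exactly when this holds for every $R$ whose root is reachable from $v$ in $Q^*$. All vertices are reachable from $B$, so for such $\gamma$,
\begin{equation}\label{eq:equiv}
\gamma\in\Gamma(Q;\bA_\bullet)
\iff \gamma_v\in\bA^*_v\text{ for all }v\in V
\iff \gamma|_B\in W^*.
\end{equation}
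The first equivalence gives $\Gamma(Q;\bA_\bullet)=\Gamma(Q^*;\bA^*_\bullet)$.

For $v\notin B$ we may evaluate $\varphi_v$ using the edge of $T$ that ends at $v$, so by induction $\varphi_v=P_v$ on $\Phi_v$ for all $v$. The new condition imposed on $x$ at $v$ is therefore that $Px$ be compatible across the edges of $Q^*$ ending at $v$. Hence
\[
\Phi=\set{x\in W^*\mid Px\text{ is compatible across all edges of }Q^*}.
\]
By \eqref{eq:equiv} applied to $\gamma=Px$, this is the set of $x\in W$ for which $Px$ is a section, namely $K(T)$. The two isomorphisms now follow from Theorem \ref{thm:forest}, applied first to $Q$ with the forest $T$, and then to $T^+$ with the forest of all its edges.
\end{proof}

\section{Principal Components and the Matrix Pencil}\label{sec:pca}

From now on the field is $\R$, and bases of the spaces $\bA_v$ identify $\tot(\bA_\bullet)$ with Euclidean $\R^n$. Write $\Gamma=\Gamma(Q;\bA_\bullet)$, assume that $d=\dim\Gamma$ is positive, and let $F$ be any $n\times d$ matrix with image $\Gamma$. The data $D$ consist of vectors $y_1,\ldots,y_m\in\R^n$ with sum zero, and $S=\frac1m\sum_iy_iy_i\T$. The {\bf eigenvalues} of the pencil $F\T SF-\lambda F\T F$ are the roots of its determinant, and the {\bf eigenspace} of such a root is the kernel of the pencil there.

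\begin{definition}[{following \cite[\S6.1]{SHN}}]
For $1\leq r\leq d$, consider the problem
\begin{equation}\label{eq:opt}
\text{maximise }\tr(Z\T SZ)\text{ over $n\times r$ matrices $Z$ with orthonormal columns in $\Gamma$.}
\end{equation}
An orthonormal basis $x_1,\ldots,x_d$ of $\Gamma$ is {\bf principal} if $[x_1\,\cdots\,x_r]$ solves \eqref{eq:opt} for every $r$. The {\bf $r$-th principal component} $\PC_r(D;\bA_\bullet)$ is the line spanned by $x_r$, whenever this line is the same for all principal bases.
\end{definition}

The following form of Theorem (B) makes no assumption on the data.

\begin{theorem}\label{thm:pencil}
The pencil $F\T SF-\lambda F\T F$ has real eigenvalues $\lambda_1\geq\cdots\geq\lambda_d$, counted with multiplicity. Principal bases exist, and each satisfies $x_r=Fu_r$ with $u_r$ in the eigenspace of $\lambda_r$. If $\lambda_r$ is simple, then this eigenspace is a line, which $F$ maps onto $\PC_r(D;\bA_\bullet)$.
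\end{theorem}
\begin{proof}
Choose $x_1,\ldots,x_d$ in turn, so that $x_i$ maximises $x\T Sx$ among the unit vectors of $\Gamma$ orthogonal to $x_1,\ldots,x_{i-1}$. This is possible by compactness, and every principal basis arises from such choices. Call the maxima $\lambda_1\geq\cdots\geq\lambda_d$. For $i<j$, the value of $x\T Sx$ at $x=x_i\cos\theta+x_j\sin\theta$ is greatest at $\theta=0$, so its derivative $2x_i\T Sx_j$ there vanishes. The columns of $X=[x_1\,\cdots\,x_d]$ and of $F$ are bases of $\Gamma$, so $X=FU$ for an invertible $U=[u_1\,\cdots\,u_d]$, and
\begin{equation}\label{eq:diag}
U\T(F\T SF-\lambda F\T F)U=X\T SX-\lambda X\T X=\diag(\lambda_1-\lambda,\ldots,\lambda_d-\lambda).
\end{equation}
Thus the $\lambda_i$ are the eigenvalues, and the eigenspace of $\lambda_r$ is spanned by those $u_i$ with $\lambda_i=\lambda_r$.

It remains to see that the chosen basis is principal. Any $Z$ allowed in \eqref{eq:opt} equals $XC$ with $C\T C=\id_r$. The diagonal entries $w_i$ of the orthogonal projection $CC\T$ lie in $[0,1]$ and sum to $r$, and $\tr(Z\T SZ)=\sum_i\lambda_iw_i$. Therefore
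\begin{equation}\label{eq:fan}
\sum_{i\leq r}\lambda_i-\tr(Z\T SZ)=\sum_{i\leq r}(\lambda_i-\lambda_r)(1-w_i)+\sum_{i>r}(\lambda_r-\lambda_i)w_i\geq0,
\end{equation}
with equality for $Z=[x_1\,\cdots\,x_r]$.
\end{proof}

When $\lambda_r>\lambda_{r+1}$, equality in \eqref{eq:fan} forces $w_i=0$ for $i>r$. The last $d-r$ rows of $C$ then vanish, so all solutions of \eqref{eq:opt} have the same column span. To finish the proof of Theorem (B), we check that the eigenvalues are simple for generic data.

\begin{proposition}
If $m\geq d$, then $\lambda_1>\cdots>\lambda_d$ outside the zero set of a nonzero polynomial on the vector space of mean-centred $m$-tuples.
\end{proposition}
\begin{proof}
The leading coefficient of $\det(F\T SF-\lambda F\T F)$ is nonzero and independent of the data, so its discriminant is a polynomial in the data. It suffices to find one tuple with distinct eigenvalues. Take an orthonormal basis $x_1,\ldots,x_d$ of $\Gamma$. Since $m\geq d$, there are orthonormal vectors $h_1,\ldots,h_{d-1}\in\R^m$, each with coordinate sum zero. The columns of $\sum_{i<d}(d-i)\,x_ih_i\T$ are then mean-centred, with $S=\frac1m\sum_{i\leq d}(d-i)^2x_ix_i\T$. The calculation \eqref{eq:diag} gives the distinct eigenvalues $(d-i)^2/m$ for $1\leq i\leq d$.
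\end{proof}

As $n\geq d$, this includes the range $m\geq n$ of \cite[Theorem 7.3]{SHN}.

\end{document}
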